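# Gap Formation Probability under Weak Confinement: Uniform Error Bounds for the Coulomb Fluid

Claude

*Autonomous unpublished manuscript*

## Abstract

We bound the error in Dyson's continuum approximation to the hard edge gap probability, for every $\beta>0$ and a class of concave potentials that contains the $\alpha$-ensembles with $\alpha\le1$ and the $q$-Laguerre ensemble. The error in $a\,\partial_a\ln E_N(a)$ is bounded independently of $N$, of the gap $a$ and of the potential, and we expand it to all orders with the same uniformity. For $\alpha<1/2$ this gives the large gap expansion at every $\beta$. We also determine when the quadratic law of Chen and Eriksen holds. For the $q$-Laguerre ensemble it fails, and the true law is cubic.

## I Introduction

The eigenvalues of an invariant random matrix ensemble behave as charges on a line, and the probability of a gap in the spectrum measures the work needed to clear an interval. We consider $N$ eigenvalues on $(0,\infty)$ with density proportional to
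$$\prod_{i<j}|x_i-x_j|^\beta\prod_i x_i^\nu e^{-u(x_i)},\qquad \beta>0,\quad \nu>-1,\tag{1}$$
and write $E_N(a)$ for the probability that $(0,a)$ is empty.

Dyson [1] estimated such probabilities by replacing the charges with a continuous fluid. Chen and Eriksen [2] applied this idea to the $\alpha$-ensemble, $u=x^\alpha/\alpha$. They argued that $-\ln E$ is proportional to $\mathcal N^2$, where $\mathcal N$ is the number of excluded eigenvalues. They predicted the order $a^{2\alpha}$ for $\alpha<1/2$ and the scale $a\ln^2N$ for $\alpha=1/2$, and named the $q$-Laguerre ensemble as the next case. Their argument is heuristic. Loss of universality under weak confinement was also observed in [3].

For general $\beta$, precise large gap asymptotics are known at the universal limits. Ramírez, Rider and Zeitouni [4] treated the Laguerre hard edge up to a constant, Liu and Zhang [5] found the constants at both edges and in the bulk, and Duan [6] expanded the soft edge tails to all orders. The expansion of Borot and Guionnet [7] covers macroscopic gaps for regular one-cut potentials. For weak confinement the closest work is that of Claeys, Krasovsky and Minakov [8], which builds on [9] and is restricted to $\beta=2$. For the Freud ensemble, that is, for the product of the cases $\nu=\pm1/2$, they obtain the power and logarithmic terms up to an undetermined constant. Their underlying Hankel asymptotics allow general $\nu$.

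Here we treat every $\beta>0$ and every potential
$$u(x)=\kappa x+\int_{(0,\infty)}\ln(1+x/s)\,d\omega(s),\qquad \kappa\ge0,\quad\omega\ge0,\tag{2}$$
with $u(1)<\infty$ and $xu'(x)\to\infty$. These are Thorin–Bernstein functions [10]. The $\alpha$-ensemble with $\alpha<1$ has $d\omega=\pi^{-1}\sin(\pi\alpha)s^{\alpha-1}ds$, and the $q$-Laguerre ensemble has unit masses at $q^{-j}/(1-q)$, $j\ge0$. No regularity of $\omega$ is assumed, and the eigenvalues need not be dense on any scale.

We use loop equations, as in [11, 7], and monotonicity of the ordered eigenvalues [12]. The two are combined for classical weights in [5]. The main new step is to invert the loop equation about an *unknown* density, by the Wiener–Hopf factorization that Rogers and Kwaśnicki [13] use for Lévy processes.

Section **II** describes the fluid and states the two uniform theorems. Section **III** shows that the gas follows the fluid on every scale, and Section **IV** deduces the theorems. Section **V** applies them to weak confinement, and Section **VI** concludes. Three calculations are deferred to the appendices.

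## II Density behind the wall

Put $\epsilon=\beta/2-1$. Until Section V, constants $C$ depend only on $\beta$, $\nu$ and any displayed index.

A *complete Bernstein function* has the form
$$\psi(t)=\psi(0)+\psi_1t+\int_{(0,\infty)}\frac{t}{t+r}\,d\eta(r),\qquad \psi(0),\ \psi_1,\ \eta\ge0.\tag{3}$$
These are exactly the functions that are analytic off $(-\infty,0]$, nonnegative on $(0,\infty)$, and have nonnegative imaginary part in the upper half-plane [10, Theorem 6.2]. From (3),
$$t\psi'(t)\le\psi(t),\qquad |\psi(\pm iy)|\ge\psi(y)/\sqrt2\qquad(t,y>0).\tag{4}$$

Place a wall at $a>0$ and use the coordinate $t=x-a$. Let $v(t)=u(a+t)$, and let $\omega_a$ be $\omega$ translated by $a$, so that $v'(t)=\kappa+\int d\omega_a(r)/(t+r)$. Define $\ell>0$ and $g$ by
$$\beta N=\frac{\kappa\ell}2+\int\Big(1-\sqrt{\tfrac r{r+\ell}}\Big)d\omega_a(r),\qquad g(t)=\kappa+\int\sqrt{\tfrac r{r+\ell}}\,\frac{d\omega_a(r)}{t+r}.\tag{5}$$
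The fluid density $\sigma$ and the dimensionless wall strength $p$ are
$$\sigma(t)=\frac{g(t)}{\beta\pi}\sqrt{\frac{\ell-t}t}\quad(0<t<\ell),\qquad p=\sqrt{a\ell}\,g(0).\tag{6}$$
The energy of the fluid and Dyson's free energy are
$$F(a)=\int v\,d\sigma-\frac\beta2\iint\ln|t-t'|\,d\sigma\,d\sigma,\qquad 
\mathcal F(a)=F(a)-\int\big(\epsilon\ln\sigma+\nu\ln(a+t)\big)d\sigma .$$

The function $\psi=1/g$ is complete Bernstein. Its measure $\eta$ lives on $[a,\infty)$, and $\psi_1=0$ because $tg(t)\to\infty$. Set
$$\zeta=\frac{\psi}{\psi(0)},\qquad \vartheta=a\zeta'(0),\qquad k=\epsilon\frac{\psi'}{\psi}-\frac\nu{t+a},\qquad d\mu=\beta\psi\,d\sigma=\frac1\pi\sqrt{\frac{\ell-t}{t}}\,dt .$$
Since $\psi$ is positive and concave on $(-a,\infty)$,
$$0\le\vartheta\le1,\qquad 0\le\psi'(t)/\psi(t)\le\vartheta/(a+\vartheta t).\tag{7}$$

Test functions $f$ will be $C^1$ on $[0,\infty)$ with bounded derivative. Write $f[t,t']=(f(t)-f(t'))/(t-t')$, $e_s(t)=s/(t+s)$ and $b_s(t)=te_s(t)$. For a finite measure $\rho$ put
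$$m_\rho(s)=\int e_s\,d\rho,\qquad Y_\rho(s)=\beta m_\rho(s)+sv'(-s),\qquad Tf=\epsilon f'-\frac{\nu f}{t+a},$$
$$Q_f(\rho)=\iint f[t,t']\,d\rho\,d\rho,\qquad S_f(\rho)=\frac\beta2Q_f(\rho)-\int v'f\,d\rho .$$
Note that $Q_{b_s}(\rho)=m_\rho(s)^2$. The derivative of $S_f$ at $\rho$ is
$$\Xi_\rho f(t)=\beta\int f[t,t']\,d\rho(t')-v'(t)f(t)=f(t)\frac{Y_\rho(-t)}t-\beta\int\frac{f(t')\,d\rho(t')}{t-t'},\tag{8}$$
where the last form applies to analytic $f$ and non-real $t$.

**Lemma 1.**

(a) $\sigma$ is the equilibrium measure of mass $N$, and $Y_\sigma(s)=\sqrt{s(s+\ell)}\,g(-s)$. If $f(0)=0$, then $S_f(\sigma)=0$.

(b) $\Xi_\sigma\zeta$ is constant on $[0,\infty)$, and $S_\zeta(\sigma)=-p^2/(2\beta a)$.

(c) $F$ is continuous at $0$, and
$$F'(a)=\frac{p^2}{2\beta a},\qquad \mathcal F'(a)-F'(a)=\int T\zeta\,d\sigma=\frac{g(0)}\beta\int k\,d\mu .$$

The proof is in Appendix A. Let $\lambda(a)=-\partial_a\ln E_N(a)$.

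**Theorem 1.** For every potential (2), every $N\ge1$ and every $a>0$,
$$|a\lambda(a)-a\mathcal F'(a)|\le C,\tag{9}$$
and $C$ may be replaced by $C\vartheta$ if $\nu=0$. In particular, for $0<a_0<a$,
$$\Big|\ln\frac{E_N(a)}{E_N(a_0)}+\mathcal F(a)-\mathcal F(a_0)\Big|\le C\ln\frac a{a_0}.\tag{10}$$
If $\nu\ge0$, there is also the inequality without error term
$$E_N(a)\ge\exp\big[-\max(1,\beta/2)\,(F(a)-F(0))\big].\tag{11}$$

The factor in (11) is sharp. For $\beta\le2$, equality holds when $u=x$ and $\nu=0$. For $\beta>2$, take $N=1$, $\nu=0$, $u=2\ln(1+x)+\kappa x$ and let $\kappa\downarrow0$. Then $E_1(a)\to(1+a)^{-1}$ and $F(a)-F(0)\to(2/\beta)\ln(1+a)$. Theorem 4 will show that the logarithm in (10) is necessary.

**Theorem 2.** Let $\Lambda=\inf_{s\ge a}\sqrt{s(s+\ell)}\,g(s)$. The finite recursion (20) below determines from the fluid numbers $c_0,c_1,\dots$ with $|c_j|\le C_j\Lambda^{-j}$. For every $K\ge0$, every potential (2), and all $N$ and $a$,
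$$\Big|a\lambda(a)-a\mathcal F'(a)-\sum_{j<K}c_j\Big|\le C_K\Lambda^{-K}.$$

## III Screening on all scales

Let $\mathbb E$ denote expectation conditional on the gap. Put $L=\sum_i\delta_{t_i}$, $\xi=L-\sigma$ and $X=m_\xi$. This section proves the following.

**Proposition 1.** For every $n\ge1$ and every $s\neq0$ with $\operatorname{Re}s\ge0$, we have $\mathbb E|X(s)|^n\le C_n$.

We need two auxiliary lemmas. The first is a consequence of the Holley–Preston inequality [14]: if probability densities on $\mathbb R^N$ satisfy $P_1(x)P_2(y)\le P_1(x\wedge y)P_2(x\vee y)$, then $P_2$ stochastically dominates $P_1$. For ordered vectors and $i<j$,
$$(x_j-x_i)(y_j-y_i)\le(x_j\vee y_j-x_i\vee y_i)(x_j\wedge y_j-x_i\wedge y_i).$$
We obtain the *comparison principle*: the ordered ensemble with one-particle weight $w_2$ dominates that with weight $w_1$ whenever $w_1(y)w_2(x)\le w_1(x)w_2(y)$ for all $x<y$.

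**Lemma 2.** The bound of Proposition 1 holds for $X(s)-\mathbb EX(s)$.

*Proof.* Let $\phi$ be nondecreasing, with $t\phi'\le1$ and oscillation at most $2$. Let $w$ be a weight on $(0,\infty)$ with finite moments.

In the ensemble with weight $t^\beta w$, condition on the largest point $d$. The other points have weight $w\,t^\beta(d-t)_+^\beta$. In the ensemble with weight $w$, condition on the smallest point $c$. The other points have weight $w\,t^\beta(1-c/t)_+^\beta$, and so dominate the former. Hence
$$\mathbb E_{t^\beta w}\sum\phi(t_i)\le\mathbb E_w\sum\phi(t_i)+2 .$$
Put $K(z)=\ln\mathbb E\exp(z\sum\phi(t_i))$. Since $t^\beta e^{-\beta\phi}$ is nondecreasing, comparison and the last inequality give $K'(z+\beta)\le K'(z)+2$. By convexity, $K(z)-zK'(0)\le2|z|+z^2/\beta$, which bounds all centred moments of $\sum\phi(t_i)$.

Finally, $|e_s'(t)|\le2|s|/(t+|s|)^2$. So $\operatorname{Re}e_s$ and $\operatorname{Im}e_s$ are differences of such functions $\phi$. ∎

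**Lemma 3.** Let $\rho$ be any positive measure of mass $N$ on $(0,\infty)$. There are complete Bernstein functions $A$ and $\psi$ with $Y_\rho(s)=A(s)/\psi(-s)$. Here $\psi_1=0$, and the measure representing $A$ is $d\mu=\beta\psi\,d\rho$. With $\eta$ the measure representing $\psi$, define
$$\mathcal D\phi(s)=\frac1{A(s)}\Big[\psi(0)\phi(s)+s\int\frac{\phi(r)-\phi(s)}{r-s}\,d\eta(r)\Big].\tag{12}$$
For $s\notin(-\infty,0]$, the function $f_s=b_s\psi/A(s)$ satisfies
$$f_s=\mathcal D[r\mapsto b_r](s),\qquad \Xi_\rho f_s=e_s+\text{constant}.\tag{13}$$

For $\rho=\sigma$ we may take $A=\sqrt{s(s+\ell)}$ and the $\psi,\mu$ of Section II.

*Proof.* $Y_\rho$ maps the upper half-plane into itself. The Herglotz representation of its logarithm reads
$$\ln Y_\rho(s)=c+\int_{\mathbb R}\Big(\frac1{x-s}-\frac x{1+x^2}\Big)\theta(x)\,dx,\qquad c\in\mathbb R,\quad0\le\theta\le1 .$$
Let $\ln A(s)$ be the integral over $x<0$, and let $-\ln\psi(-s)$ be the remainder. Both $A$ and $\psi$ satisfy the characterization following (3). Stieltjes inversion on the negative axis gives $\beta\,d\rho=d\mu/\psi$. If $\psi_1>0$, then $Y_\rho(iy)$ would stay bounded as $y\to\infty$. This contradicts $yv'(y)\to\infty$, by (4) applied to $tv'(t)$.

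The first identity in (13) follows from $s(b_r-b_s)/(r-s)=b_s\,t/(t+r)$. For the second, let $A_1$ be the linear coefficient of $A$. Then
$$\frac{A(-t)-A(s)}{t+s}=-A_1+\int\frac{t'\,d\mu(t')}{(t-t')(t'+s)} .$$
Substituting in (8) gives $\Xi_\rho f_s=s/(t+s)-sA_1/A(s)$ for non-real $t$, and by continuity for $t>0$. ∎

We now write the loop equation. The mean density at the wall is $\lambda$, so integration by parts gives
$$\mathbb ES_f(L)=\mathbb E\int Tf\,dL-f(0)\lambda .\tag{14}$$
If $f(0)=0$ and $\Phi$ is smooth and bounded with bounded gradient, it also gives
$$\mathbb E\Big[\Phi\Big(S_f(L)-\int Tf\,dL\Big)\Big]+\mathbb E\sum_if(t_i)\,\partial_i\Phi=0 .\tag{15}$$
These are valid for all $\beta>0$, because the density is absolutely continuous in each variable and decays faster than any power.

*Proof of Proposition 1.* Let $\bar\sigma=\mathbb EL$ and $\delta=\mathbb EX$. By Lemma 2 it suffices to bound $\delta$. The same lemma shows that $V(s)=\mathbb E(X(s)-\delta(s))^2$ satisfies $|V|\le V_*(\beta)$ for $\operatorname{Re}s\ge0$.

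Apply Lemma 3 to the midpoint $\rho=(\sigma+\bar\sigma)/2$. In this proof $A,\psi,\mu,k,\mathcal D$ refer to $\rho$. Since $S_f$ is quadratic, there is no linearization error:
$$S_{f_s}(\bar\sigma)-S_{f_s}(\sigma)=\int\Xi_\rho f_s\,d(\bar\sigma-\sigma)=\delta(s).$$
Lemma 1(a), (13) and (14) therefore give
$$\delta(s)=\int Tf_s\,d\bar\sigma-\frac\beta2\mathcal DV(s),\qquad Tf_s=\frac{\psi\,e_s}{A(s)}(\epsilon e_s+tk).\tag{16}$$

Take $s=iy$ with $y>0$. We have $|e_s|\le\min(1,\sqrt2e_y)$, $|tk|\le|\epsilon|+|\nu|$, $\beta\psi\,d\bar\sigma\le2\,d\mu$ and $\int e_y\,d\mu\le A(y)$. By (4), the first term of (16) is at most $C_*=4(2|\epsilon|+|\nu|)/\beta$ in modulus. Since $|r-iy|\ge(r+y)/\sqrt2$,
$$|\mathcal DV(iy)|\le\frac{2\sqrt2\,V_*\psi(y)}{|A(iy)|}\le\frac{4V_*}{|Y_\rho(iy)|}.\tag{17}$$

It remains to bound $Y=Y_\rho(iy)$ from below, much as in the stability step of local laws [15]. Put $Y_0=Y_\sigma(iy)$. Then $Y=Y_0+\frac\beta2\delta$ and $0\le\operatorname{Im}Y_0\le2|Y|$. By Lemma 1(a), $\pi/4\le\arg Y_0<\pi$.

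If $y\le\ell$, then $\arg Y_0\le7\pi/8$, so $|Y_0|\le6|Y|$. If $y>\ell$, then $\operatorname{Re}m_{\bar\sigma}(iy)\le N$ gives
$$\beta\operatorname{Re}\delta\le\beta\int\frac{t^2\,d\sigma}{t^2+y^2}\le\beta\operatorname{Im}m_\sigma(iy)\le\operatorname{Im}Y_0 .$$
Hence $-\operatorname{Re}Y_0\le2|Y|$. Also $\operatorname{Re}Y_0\le\operatorname{Im}Y_0$, so again $|Y_0|\le6|Y|$.

In both cases $\beta|\delta|\le14|Y|$. Now (16) and (17) give $|\delta|^2\le C_*|\delta|+28V_*$, so $|\delta|\le C$ on the imaginary axis. The function $\delta$ is analytic and bounded by $2N$ in the right half-plane, so the maximum principle extends this bound there. ∎

## IV Corrections to the continuum approach

From now on $A,\psi,\mu,k,\mathcal D$ refer to $\sigma$. By Lemma 1 and (14),
$$\lambda=\mathcal F'+\mathbb E\int T\zeta\,d\xi-\frac\beta2\mathbb EQ_\zeta(\xi),\qquad \zeta=1+\int b_r\,\frac{d\eta(r)}{r\psi(0)} .$$
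Define the moments $M_n(s_1,\dots,s_n)=\mathbb E\prod_jX(s_j)$, with $M_0=1$, and the operators
$$\nabla\phi(r,s)=r\,\frac{\phi(r)-\phi(s)}{r-s},\qquad \mathcal T\phi(r)=\epsilon(1-r\partial_r)\phi(r)-\nu\nabla\phi(r,a).$$
Acting on the index of $e$, they satisfy
$$\nabla e(r,s)=e_r(1-e_s),\qquad \mathcal Te(r)=Tb_r,\qquad -s\partial_s\nabla e(r,s)=-b_r\,e_s' .$$
It follows that $a\lambda-a\mathcal F'=\mathcal WM$, where
$$\mathcal WM=-\nu M_1(a)+\int\Big[\mathcal TM_1(r)-\frac\beta2M_2(r,r)\Big]\frac{a\,d\eta(r)}{r\psi(0)} .\tag{18}$$
The measure in (18) has total mass $\vartheta\le1$.

For functions on $[a,\infty)^n$, let $\|\cdot\|_j$ be the $C^j$ norm in the variables $\ln s_i$. Proposition 1 and Cauchy's estimates give $\|M_n\|_j\le C_{n,j}$. Moreover $\|\nabla\phi\|_j\le C_j\|\phi\|_{j+1}$. Indeed, for $|\ln(r/s)|\le1$ write $\phi(r)-\phi(s)$ as an integral of its derivative. Elsewhere $r/(r-s)$ has bounded derivatives in logarithmic variables.

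*Proof of Theorem 1.* These bounds and (18) give (9), with the factor $\vartheta$ when $\nu=0$. Integration gives (10).

For (11), let $\beta'=\min(\beta,2)$, and form $\sigma,\zeta,p'$ with $\beta'$ in place of $\beta$. Since $\zeta$ is positive and increasing and $\nu\ge0$, (14) gives
$$\lambda\le\mathbb E\Big[\int v'\zeta\,dL-\frac{\beta'}2Q_\zeta(L)\Big]=\frac{p'^2}{2\beta'a}-\frac{\beta'}2\,\mathbb E\int X(r)^2\frac{d\eta(r)}{r\psi(0)}\le\frac{p'^2}{2\beta'a}.$$
By (5) and (6), $\ell$ increases with $\beta$ and $p$ increases with $\ell$, so $p'\le p$. Thus $\lambda\le(\beta/\beta')F'$, and we integrate from $0$. ∎

*Proof of Theorem 2.* As in [6], we use ordinary moments rather than cumulants. Let $I=(s_1,\dots,s_n)$, and let $I_j$ omit $s_j$. Take $f=f_s$ and $\Phi=\prod_jX(s_j)$ in (15). By (13), $S_{f_s}(L)=X(s)+\frac\beta2\mathcal D[X^2](s)$. Splitting $L=\sigma+\xi$ in the other terms gives
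$$\begin{aligned}M_{n+1}(s,I)={}&G_1(s)M_n(I)+\sum_jG_2(s,s_j)M_{n-1}(I_j)\\&+\mathcal D\Big[\mathcal TM_{n+1}(r,I)-\frac\beta2M_{n+2}(r,r,I)-\sum_js_j\partial_{s_j}\nabla M_n(\cdot,I_j)(r,s_j)\Big](s).\end{aligned}\tag{19}$$
Here $\mathcal D$ and $\mathcal T$ act on $r$, and
$$G_1(s)=\frac1{\beta A(s)}\int e_s(\epsilon e_s+tk)\,d\mu,\qquad G_2(s,s')=\frac1{\beta A(s)}\int e_se_{s'}(1-e_{s'})\,d\mu .$$

Each derivative of $e_s$ or $1/A(s)$ in $\ln s$ is bounded by a constant times the function itself. Since $\int e_s\,d\mu\le A(s)$, all norms of $G_1$ and $G_2$ are bounded. Next,
$$s\,\frac{\phi(r)-\phi(s)}{r-s}=\frac s{r+s}\big[\nabla\phi(r,s)+\nabla\phi(s,r)\big].$$
As $\eta$ lives on $[a,\infty)$ and $\sup_{s\ge a}\psi(s)/A(s)=1/\Lambda$, this gives $\|\mathcal D\phi\|_j\le C_j\Lambda^{-1}\|\phi\|_{j+1}$. The same bound holds with additional variables present.

Write (19) as $M=\mathbf 1+\mathcal GM+\mathcal RM$, where $\mathbf 1=(1,0,0,\dots)$ and $\mathcal G$, $\mathcal R$ are its first and second lines. The operator $\mathcal G$ is strictly triangular in $n$, so $1-\mathcal G$ is inverted by finitely many substitutions. Define
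$$M^{(0)}=(1-\mathcal G)^{-1}\mathbf 1,\qquad M^{(j+1)}=(1-\mathcal G)^{-1}\mathcal RM^{(j)},\qquad c_j=\mathcal WM^{(j)}.\tag{20}$$
Then
$$M-\sum_{j<K}M^{(j)}=\big[(1-\mathcal G)^{-1}\mathcal R\big]^KM .$$
Each application of $\mathcal R$ gains a factor $\Lambda^{-1}$, at the cost of two derivatives and one more moment. All norms of all $M_n$ are bounded, so applying $\mathcal W$ proves the theorem. ∎

## V Weakly confined ensembles

In this section constants may depend on $u$. Call $u$ *weakly confining* if $\kappa=0$ and $\int_1^\infty s^{-1/2}d\omega<\infty$. As $N\to\infty$ we then have $\ell\to\infty$ and
$$\sqrt\ell\,g(t)\to h(t)=\int\frac{\sqrt r\,d\omega_a(r)}{t+r},\qquad p\uparrow p_\infty(a)=\int\sqrt{\frac a{a+s}}\,d\omega(s).$$
By Lemma 1(c), (7) and dominated convergence,
$$a\mathcal F'(a)\to\frac{p_\infty^2}{2\beta}+\frac{(\epsilon J-\nu)p_\infty}\beta,\qquad J=-\frac{\sqrt a}\pi\int_0^\infty\frac{h'(t)}{h(t)}\frac{dt}{\sqrt t}\in[0,1].\tag{21}$$
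The mass in $(0,a)$ of the limiting fluid with no gap is
$$\mathcal N(a)=\frac2{\beta\pi}\int\arctan\sqrt{a/s}\;d\omega(s).$$

**Theorem 3.** For weakly confining $u$, the limit $E(a)=\lim_NE_N(a)$ exists and is positive. As $a\to\infty$,
$$-\ln E(a)=\int_1^a\Big[\frac{p_\infty^2}{2\beta}+\frac{(\epsilon J-\nu)p_\infty}\beta\Big](x)\,\frac{dx}x+O(\ln a).\tag{22}$$
Consequently
$$\frac\beta2-o(1)\le\frac{-\ln E(a)}{\int_1^a\mathcal N(x)^2\,dx/x}\le\frac{\pi^2\beta}8+o(1).\tag{23}$$
The quadratic law $-\ln E(a)\asymp\mathcal N(a)^2$ holds if and only if $\liminf_{a\to\infty}\mathcal N(Ra)/\mathcal N(a)>1$ for some $R>1$.

*Proof.* Condition on the largest of $N+1$ points. The comparison principle shows that $E_N(a)$ decreases in $N$.

For positivity, note that $\sigma\le h/(\beta\pi\sqrt t)$, whence $\beta m_\sigma(1)\le\int d\omega(s)/(1+\sqrt s)$. Proposition 1 with $a\downarrow0$ then bounds the mean of $\sum(1+x_i)^{-1}$ under (1), uniformly in $N$. So for some $B\ge1$, with probability at least $1/2$, there are at most $B$ points in $(0,1]$ and $\sum_{x_j>1}x_j^{-1}\le B$.

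On this event, condition on the points beyond $1$. The remaining points have the weight $x^\nu e^{-u}$ multiplied by $\prod_{x_j>1}(1-x/x_j)^\beta$, a factor between $(1-Bx)_+^\beta$ and $1$. They therefore all exceed $1/(2B)$ with probability bounded below independently of $N$. Thus $E(1/(2B))>0$. Now (10) and (21) give positivity for every $a$, and (22).

Since $2\varphi/\pi\le\sin\varphi\le\varphi$ on $[0,\pi/2]$, we have $\beta\mathcal N\le p_\infty\le\pi\beta\mathcal N/2$. As $p_\infty\to\infty$, (23) follows.

Finally, $\mathcal N(x)/\sqrt x$ decreases, so the integral in (23) is at least $(1-1/a)\mathcal N(a)^2$. If it is at most $C\mathcal N(a)^2$ for large $a$, then $\mathcal N(a)^2\ln R\le C\mathcal N(Ra)^2$, which is the stated condition once $\ln R>C$. Conversely, that condition bounds the integral by a geometric series. ∎

### The $\alpha$-ensemble

For $0<\alpha<1$ and all $N$ and $a$, we claim that $\Lambda\ge c_\alpha p$. Theorem 2 is then an expansion in $1/p$ that is uniform in $N$, in all three regimes of [2].

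With $c=\pi^{-1}\sin\pi\alpha$ and $s\ge a$, keeping only $r\ge s$ in (5) gives
$$A(s)g(s)\ge\frac{cs^\alpha}2\int_1^\infty\sqrt{\frac{z(s+\ell)}{sz+\ell}}\,z^{\alpha-2}dz,\qquad p=ca^\alpha\int_1^\infty\frac{(z-1)^{\alpha-1}dz}{\sqrt{z(1+az/\ell)}} .$$
The square root in the first integral is at least $1$, so $\Lambda\ge ca^\alpha/2$. This suffices for $\alpha<1/2$. For $\alpha\ge1/2$, bound that root below by $\sqrt{z/(1+sz/\ell)}$. The resulting expression increases with $s$, and at $s=a$ it is comparable to $p$.

For $\alpha<1/2$, Euler's integral gives $h(at)=a^{-1/2}p_\infty H(t)$, where
$$p_\infty=\frac{\Gamma(\frac12-\alpha)}{\sqrt\pi\,\Gamma(1-\alpha)}\,a^\alpha,\qquad H(t)={}_2F_1\big(1,\tfrac12-\alpha;\tfrac12;-t\big).$$
Thus $J$ equals the constant $J_\alpha=-\pi^{-1}\int_0^\infty(H'/H)\,t^{-1/2}dt$.

**Theorem 4.** Let $0<\alpha<1/2$, $\beta>0$ and $\nu>-1$. There are constants $d_*,d_1,d_2,\dots$ such that, for every $K\ge1$, as $a\to\infty$,
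$$-\ln E(a)=\frac{p_\infty^2}{4\alpha\beta}+\frac{(\epsilon J_\alpha-\nu)p_\infty}{\alpha\beta}+\chi\ln a+d_*-\sum_{j=1}^{K-1}\frac{d_j}{j\alpha}\,p_\infty^{-j}+O(a^{-K\alpha}),$$
where
$$\chi=\frac{\nu^2-2(1-\alpha)\epsilon\nu}{2\beta}+\frac{(1-2\alpha)(2-\alpha)\epsilon^2}{4\beta}-\frac{1-2\alpha}{16}.\tag{24}$$
The $d_j$ are given by (20) with $a=1$, $A=\sqrt s$, $\psi=1/H$ and $d\mu=dt/(\pi\sqrt t)$.

*Proof.* Fix $a$ and let $N\to\infty$. Then $A/\sqrt\ell\to\sqrt s$ and $\psi/\sqrt\ell\to1/h$.

The finite measures $d\eta(r)/(r\sqrt\ell)$ on $[a,\infty)$ converge weakly to the corresponding measure for $1/h$. Indeed, their transforms $(\psi(t)-\psi(0))/(t\sqrt\ell)$ converge for every $t\ge0$, and no mass escapes because $1/h$ has no linear term. Also $G_1$ and $G_2$ converge with all derivatives, by (7) and dominated convergence. By induction and the uniform bounds of Section IV, each $M_n^{(j)}$ converges locally uniformly with all derivatives. Hence each $c_j$ converges.

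After the scaling $t\to at$, the limits of $\mathcal G$ and $\mathcal W$ do not depend on $a$, and that of $\mathcal R$ is proportional to $1/p_\infty$. So $c_j\to d_jp_\infty^{-j}$.

Integrate Theorem 2 against $da/a$ over $[a_1,a_2]$ and let $N\to\infty$. Since $\Lambda\ge ca^\alpha/2$, the error is $O(a_1^{-K\alpha})$, uniformly in $a_2$. Cauchy's criterion gives the constant $d_*$ and the expansion, with $\chi=d_0$. We evaluate $d_0$ in Appendix B. ∎

The leading term equals $\frac{\alpha\beta}4B(\alpha,\frac12)^2\mathcal N(a)^2$, with $B$ the beta function. This supplies the constant left open in [2]. Letting $\alpha\to0$ and $\alpha\to1/2$ shows that both constants in (23) are sharp.

Formula (24) admits three checks. At $\beta=2$, the sum of the cases $\nu=\pm1/2$ reproduces the power and logarithmic terms of [8]. Formally setting $\alpha=1/2$ gives the hard edge exponent $\nu(\nu+1-\beta/2)/(2\beta)$ of [4]. Formally setting $\alpha=3/2$ and $\nu=0$ gives the soft edge exponent $-(\beta/2+2/\beta-3)/8$ of [5, 6].

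**Corollary 1.** Let $\alpha=1/2$ and $\nu=0$. If $a=o(N^2)$ and $a\ln^2N$ is bounded away from zero, then
$$-\ln E_N(a)\sim\frac{a\ln^2(N^2/a)}{2\pi^2\beta}\qquad(N\to\infty).$$
In particular, $E_N\big(\pi^2\beta s/(2\ln^2N)\big)\to e^{-s}$ for every $s>0$.

*Proof.* Uniformly for walls $x\le a$, (5) and (6) give
$$\ell\sim(\pi\beta N/2)^2,\qquad p=\pi^{-1}\sqrt x\,\big(\ln(\ell/x)+O(1)\big).$$
Also $p\vartheta\le x^{3/2}\int r^{-3/2}d\omega_x=2\sqrt x/\pi$, so $\vartheta\to0$. Theorem 1, Lemma 1(c) and (7) give
$$|x\lambda-p^2/(2\beta)|\le C(p\sqrt\vartheta+\vartheta).$$
For fixed $z\in(0,1)$, $p$ is bounded below on $[za,a]$, so $\lambda\sim F'$ there. By (11), the interval $(0,za)$ contributes a fraction $O(z)+o(1)$ of the total. Integrate $F'$ and let $z\to0$. ∎

### The $q$-Laguerre ensemble

**Corollary 2.** Let $u(x)=\sum_{j\ge0}\ln(1+(1-q)q^jx)$ with $0<q<1$. Put $\gamma=\ln(1/q)$ and $n=\frac12+\gamma^{-1}\ln(4(1-q)a)$. As $a\to\infty$,
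$$-\ln E(a)=\frac\gamma{6\beta}(n+\epsilon-\nu)^3-\frac\epsilon\beta\,n\ln n+O(n).$$
Since $\mathcal N=n/\beta+O(1)$, it follows that $-\ln E(a)\sim\gamma\beta^2\mathcal N(a)^3/6$.

This follows from (22) and the sums in Appendix C. A cubic tail also occurs for the one-dimensional jellium [16], which this gas resembles in the variable $\ln x$.

## VI Conclusion

For the potentials (2), Dyson's free energy gives $a\,\partial_a\ln E_N(a)$ up to an error bounded in terms of $\beta$ and $\nu$ alone, and the error has a complete expansion. This proves the predictions of [2] for $\alpha\le1/2$ at every $\beta$, with their constants, and gives the corrections for $\alpha<1/2$. Under weak confinement the general law is $-\ln E\asymp\int_1^a\mathcal N^2dx/x$. It is quadratic in $\mathcal N$ exactly under the growth condition of Theorem 3.

We have not evaluated the additive constant $d_*$ in Theorem 4. Gaps in the bulk and at the soft edge, and the range $\alpha>1$, are not treated here.

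## Appendix A. The fluid and its motion

**(a)** For $r>0$ we have $\int d\mu(t)/(t+r)=\sqrt{1+\ell/r}-1$, and $\int d\mu=\ell/2$. With (5), these give the mass $N$. By partial fractions they also give the formula for $Y_\sigma$.

At $s=-t+i0$, the real part of $Y_\sigma(s)/t$ is $\beta\,{\rm P}\!\int d\sigma(t')/(t-t')-v'(t)$. It vanishes on $(0,\ell)$ and is negative beyond $\ell$. These are the conditions that characterize the minimizer of the energy [17, Theorem I.3.3].

If $f(0)=0$, then $f\sigma$ is bounded, while $\sigma\in L^{3/2}$. Antisymmetry of the Hilbert transform gives $\frac\beta2Q_f(\sigma)=\int v'f\,d\sigma$.

**(b)** With $A(s)=\sqrt{s(s+\ell)}=s+\int e_s\,d\mu$, formula (8) gives
$$\Xi_\sigma\psi=\frac{A(-t)}t-\int\frac{d\mu(t')}{t-t'}=-1 .$$
Integrating against $\sigma$ gives $\beta Q_\psi(\sigma)=\int v'\psi\,d\sigma-N$. Hence
$$-2\beta S_\psi(\sigma)=\beta N+\int v'\,d\mu=\kappa\ell+\int\frac{\ell\,d\omega_a(r)}{\sqrt{r(r+\ell)}}=\ell g(0).$$
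Multiplying by $g(0)$ proves (b).

**(c)** Return to the variable $x$. Put $b=a+\ell$ and
$$G(x)=g(x-a)=\kappa+\int\sqrt{\frac{a+s}{b+s}}\,\frac{d\omega(s)}{x+s}.$$
Differentiating the first equation of (5) gives $db/da=G(a)/G(b)$. Differentiating (6) at fixed $x$ then gives
$$\beta\pi\frac{d\sigma}{da}=\frac12\sqrt{\frac{b-x}{x-a}}\Big(\frac{G(a)}{x-a}+\frac{G(b)}{b-x}\frac{db}{da}\Big)=-G(a)\,\partial_x\sqrt{\frac{b-x}{x-a}}=-\beta\pi\,\partial_x(\zeta\sigma).$$
So the fluid is transported by the smooth velocity field $\zeta=G(a)/G(x)$, which carries both endpoints correctly. Along this flow,
$$F'=-S_\zeta(\sigma),\qquad \frac d{da}\int\ln\sigma\,d\sigma=-\int\zeta'\,d\sigma,\qquad\frac d{da}\int\ln x\,d\sigma=\int\frac\zeta x\,d\sigma .$$
These are the stated formulas. Finally, $0\le u(a+t)-u(t)\le u(a)$, so minimality gives $0\le F(a)-F(0)\le Nu(a)$.

## Appendix B. The coefficient of the logarithm

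Take $a=1$ and $\zeta=1/H$, so that $\vartheta=1-2\alpha$. The power series of $H$ gives $t(1+t)H'+\frac\vartheta2tH=\frac12(H-1)$, that is,
$$\frac{\zeta-1}{2t}=(1+t)\frac{\zeta'}\zeta-\frac\vartheta2 .\tag{B.1}$$

Write $(\zeta-1)/t=\int d\eta(r)/(t+r)$. Since $\zeta>0$ on $(-1,0)$, letting $t\downarrow-1$ shows that $\int d\eta(r)/(r-1)\le1$. Partial fractions in (B.1) therefore give $k(t)=\int d\varrho(r)/(t+r)$ for a finite signed measure $\varrho$ on $[1,\infty)$. Its total mass is $k_\infty=\lim tk(t)=\epsilon\vartheta/2-\nu$.

Define the finite signed measure
$$d\tau(t)=\frac{dt}{\beta\pi\sqrt t}\int\frac{\sqrt r\,d\varrho(r)}{t+r},\qquad\text{so that}\qquad m_\tau(s)=\frac1\beta\int\frac{\sqrt s\,d\varrho(r)}{\sqrt s+\sqrt r}.$$
Elementary beta integrals give $G_2(s,s)=1/(8\beta)$ and $G_1=m_{\xi_1}$, where $\xi_1=\frac\epsilon{2\beta}\delta_0+\tau$. Now $M_1^{(0)}=G_1$, $M_2^{(0)}(r,r)=G_1(r)^2+G_2(r,r)$ and $T\zeta=\zeta k$. Thus (18) gives
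$$d_0=\int\zeta k\,d\xi_1-\frac\beta2Q_\zeta(\xi_1)-\frac\vartheta{16}.$$

Next,
$$\int b_sk\,d\tau=\int\nabla m_\tau(s,r)\,d\varrho(r)=\frac1\beta\iint\frac{s\sqrt{r'}\,d\varrho(r)\,d\varrho(r')}{(\sqrt s+\sqrt r)(\sqrt s+\sqrt{r'})(\sqrt r+\sqrt{r'})}.$$
Symmetrizing in $r,r'$ shows that this equals $\frac\beta2m_\tau(s)^2$. By superposition, $\int\zeta k\,d\tau-\frac\beta2Q_\zeta(\tau)=\int k\,d\tau$. Hence
$$d_0=\int\Big(k-\frac\epsilon2\,\frac{\zeta-1}t\Big)d\tau+\frac{\epsilon k(0)}{2\beta}-\frac{\epsilon^2\vartheta}{8\beta}-\frac\vartheta{16}.$$
By (B.1) the integrand equals $k_\infty-tk$. Its integral is $\int m_\tau\,d\varrho=k_\infty^2/(2\beta)$, again by symmetrization. Substituting $k(0)=\epsilon\vartheta-\nu$ gives (24).

## Appendix C. The $q$-Laguerre sums

Put $y=\ln((1-q)a)$, $x_j=e^{j\gamma-y}$ and $r_j=1+x_j$, and write $p=p_\infty=\sum_jr_j^{-1/2}$. We have $\int_{-y}^\infty(1+e^z)^{-1/2}dz=y+\ln4+O(e^{-y})$. The first-order Euler–Maclaurin formula therefore gives
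$$p=n+P(y)+O(e^{-y}),$$
where $P$ is bounded and $\gamma$-periodic with mean zero.

Integration by parts in (21) gives
$$1-J=\frac1{2\pi}\int_0^\infty\ln\Big(1+\frac{U(t)}p\Big)\frac{dt}{t^{3/2}},\qquad U(t)=\sum_j\frac{t\,x_j}{\sqrt{r_j}\,(t+r_j)} .$$
Summing geometric series shows that $0\le U\le C\min(t,\sqrt t)$. The ranges $t<1$ and $t>p^2$ thus contribute $O(1/p)$, and linearizing the logarithm on $[1,p^2]$ costs $O(1/p)$. Therefore
$$p(1-J)=\frac1\pi\sum_j\frac{x_j}{r_j}\Big(\arctan\frac p{\sqrt{r_j}}-\arctan\frac1{\sqrt{r_j}}\Big)+O(1).$$
Up to geometrically summable errors, each $j$ with $1\le x_j\le p^2$ contributes $1/2$ and the others contribute nothing. So $p(1-J)=\gamma^{-1}\ln p+O(1)$.

The bracket in (22) is then
$$\frac{(n+\epsilon-\nu)^2}{2\beta}+\frac{nP(y)}\beta-\frac{\epsilon\ln n}{\beta\gamma}+O(1).$$
We integrate with $dy=\gamma\,dn$. The periodic term contributes $O(n)$, by parts, and Corollary 2 follows.
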